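# Blok's Dichotomy for Lewis's Counterfactuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis's variably strict conditional logics are complete for sphere semantics, with or without the limit assumption. We study how far this extends to their axiomatic extensions. The degree of incompleteness of a logic is the number of logics that have the same frames. We prove that above every system of Lewis's hierarchy this number is either $1$ or $2^{\aleph_0}$, whether one uses all sphere frames, those satisfying the limit assumption, or the finite ones. Above Lewis's logic $\mathbf{VC}$ and Stalnaker's logic $\mathbf{VCS}$, it is $2^{\aleph_0}$ for every consistent proper extension. For the uniform systems, where Blok's method is unavailable, we introduce generic extensions of an algebra which create no new frames. Finally, we show that the limit assumption matters already in the finitary language: every consistent proper extension of $\mathbf{VC}$ shares its frames with the limit assumption with continuum many sphere-complete logics.

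## 1 Introduction

On the analysis of Stalnaker [19] and Lewis [14], the truth of a counterfactual depends on what happens at the closest worlds where its antecedent holds. Lewis made closeness precise by means of systems of spheres, and proved completeness for a hierarchy of twenty-six logics, the weakest being $\mathbf V$. Rosella and Ugolini [17] supplied the algebraic side of this theory: the axiomatic extensions of $\mathbf V$ correspond to the varieties of *V-algebras*, which are Boolean algebras with a binary operation. Rosella and Weiss [18] determined the Post complete extensions and proposed a structural study of the whole lattice.

Since algebras distinguish any two logics, one can now ask how many of these distinctions spheres are able to draw. It is known that they miss some. Nute [16] derived a sphere-incomplete conditional logic from modal incompleteness, and Kocurek, Walsh and Weiss [13] proved that quantified Stalnaker logic is frame incomplete. The standard measure of this phenomenon is Fine's *degree of incompleteness* [6], the number of logics with the same frames as a given one. Blok [2] proved that for normal modal logics the degree is always $1$ or $2^{\aleph_0}$; see [3, 15] for expositions and generalizations, and [4] for tense logics.

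Our main result, Theorem 5.1, is that this dichotomy holds above *every* system of Lewis's hierarchy. It holds for arbitrary sphere frames, for frames with the limit assumption, and for finite frames. For the systems without uniformity, treated in Section 3, we follow the plan of Blok's proof: unravel a countermodel and attach a structure coding a set of integers. The structure we attach contains a descending sequence of spheres, as in the non-compactness arguments of van Fraassen [7] and Veltman [20].

The uniform systems, treated in Section 4, need a different idea. Their necessity operator is essentially a universal modality, so a modification cannot be hidden at a distance, and every finite rooted frame splits the lattice. In the latter respect they resemble $\mathbf{K4}$ and $\mathbf{S4}$, above which the dichotomy for finite frames is false [1]. We enlarge a given algebra by adding worlds that use all permitted choices of closest worlds, and show that the added part cannot support the atoms of a new frame. The construction proceeds level by level, in the manner of Ghilardi [8]. The use of missing atoms to obtain incompleteness goes back to Venema [21].

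Lastly, we return to the limit assumption. Lewis observed that no axiom corresponds to it [14, §6.1], and in [17] models violating it are found to be redundant. Section 5 shows that, once the assumption is imposed on all propositions of a frame, it identifies continuum many logics that spheres distinguish. We also show that the logic of ordinary distance in Euclidean space is incomplete under the assumption.

## 2 Logico-algebraic preliminaries

### 2.1 Logics, algebras and sphere frames

The language consists of the Boolean connectives, the constants $0,1$, and the counterfactual $\mathbin{\Box\!\!\to}$. We mostly use Lewis's comparative possibility $\varphi\prec\psi$, which in $\mathbf V$ is interdefinable with the counterfactual:
$$\Diamond\varphi\leftrightarrow(\varphi\prec0),\qquad (\varphi\mathbin{\Box\!\!\to}\psi)\leftrightarrow\neg\Diamond\varphi\vee\big((\varphi\wedge\psi)\prec(\varphi\wedge\neg\psi)\big).$$
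We write $\varphi\preccurlyeq\psi$ for $\neg(\psi\prec\varphi)$. The operator $\Box=\neg\Diamond\neg$ is normal. We put $\Diamond^{\le m}\varphi=\bigvee_{i\le m}\Diamond^i\varphi$, and dually for $\Box^{\le m}$.

Lewis's systems $\mathbf V\Sigma$ are obtained by adding to $\mathbf V$ a set $\Sigma$ of the following axioms:

- (N) $\Box\varphi\to\Diamond\varphi$;
- (T) $\Box\varphi\to\varphi$;
- (W) $(\varphi\mathbin{\Box\!\!\to}\psi)\to(\varphi\to\psi)$;
- (C) (W) together with $(\varphi\wedge\psi)\to(\varphi\mathbin{\Box\!\!\to}\psi)$;
- (S) $(\varphi\mathbin{\Box\!\!\to}\psi)\vee(\varphi\mathbin{\Box\!\!\to}\neg\psi)$;
- (U) $\Diamond\varphi\to\Box\Diamond\varphi$ and $\Box\varphi\to\Box\Box\varphi$;
- (A) $(\varphi\preccurlyeq\psi)\to\Box(\varphi\preccurlyeq\psi)$ and $(\varphi\prec\psi)\to\Box(\varphi\prec\psi)$.

Throughout, $\Lambda=\mathbf V\Sigma$ is one of these systems. We take $\Sigma$ to be closed under the derivable implications (C)$\Rightarrow$(W)$\Rightarrow$(T)$\Rightarrow$(N), (W)+(S)$\Rightarrow$(C), and (A)$\Rightarrow$(U).

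A *logic* is the set of theorems of an axiomatic extension of $\mathbf V$. We use two results of [17]. Logics correspond dually to varieties of V-algebras, and congruences correspond to *open filters*, that is, filters closed under $\Box$. We write $\mathrm{Var}$ for the generated variety and $\mathrm{Log}$ for the set of valid formulas, and abbreviate "subdirectly irreducible" to s.i.

V-algebras have lattice reducts, so Jónsson's Lemma [12] applies. An s.i. member of $\mathrm{Var}(\mathsf M)$ is a quotient of a subalgebra of an ultraproduct of members of $\mathsf M$. An s.i. member of the join of two varieties belongs to one of them.

**Definition 2.1.** An *ordering* of a set is a total preorder on one of its subsets, called the *field*. For subsets $P,Q$, we let $P\prec Q$ mean that some element of $P$ in the field strictly precedes all elements of $Q$ in the field.

A *sphere frame* $F$ is a set of worlds with an ordering $\le_w$ for each world $w$. The spheres around $w$ are the initial segments of $\le_w$, and $w$ *sees* the worlds in its field. The algebra $F^+$ is the powerset algebra in which $P\prec Q$ is the set of worlds whose ordering satisfies $P\prec Q$. We call $F$ a *limit frame* if every $\le_w$ is well-founded, that is, if the limit assumption holds for all sets of worlds.

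Generated subframes and roots refer to the relation of seeing. A frame validates a logic if and only if its rooted generated subframes do. If $w$ is a root of $F$, every open filter of $F^+$ other than $\{1\}$ contains $\neg\{w\}$, so $F^+$ is s.i. We say that $F$ *lies in* a variety if $F^+$ does.

Every consistent logic has a one-world frame [18]. Indeed, in a nontrivial algebra with $\Box0=0$ the set $\{0,1\}$ is a subalgebra, and if $\Box0\ne0$ the same holds in the quotient by the open filter ${\uparrow}\Box0$.

Along a map $g$ into a finite set, an ordering *induces* an ordering of that set. Its field is the image of the field, and $s\le s'$ holds if and only if $g^{-1}(s)\preccurlyeq g^{-1}(s')$.

**Lemma 2.2.** *Let $x$ be an ultrafilter of a V-algebra and $\Theta$ a finite partition of $1$ into nonzero blocks. There is a unique ordering of $\Theta$, the* view *of $x$, such that for all joins of blocks $a,b$ we have $(a\prec b)\in x$ if and only if $a\prec b$ in this ordering. Conversely, a Boolean algebra with an operation $\prec$ for which all views exist defines a V-algebra.*

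*The axioms (N), (T), (W), (C), (S) hold if and only if in every view, respectively: the field is nonempty; the block in $x$ belongs to the field; this block is least; it is the only least block; the ordering is linear.*

*Proof.* Represent the blocks by formulas that are tautologically exclusive and exhaustive. The finitely many statements $a\prec b$ and $\neg(a\prec b)$ in $x$ are jointly consistent. By Lewis's completeness theorem for $\mathbf V$ [14] they hold at a world of a sphere model, whose ordering induces the view. The converse holds because the equations defining V-algebras in [17] are valid in all frames and contain no nested conditionals. The last statement follows by evaluating the axioms in a view. ∎

In particular, every finite V-algebra is the algebra of a finite frame on its atoms.

### 2.2 Degrees and splittings

From now on, $\mathsf K$ is the class of all sphere frames, of all limit frames, or of all finite frames.

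**Definition 2.3.** For a logic $L\supseteq\Lambda$, the *degree* $\deg_{\mathsf K}(L)$ is the number of logics above $\Lambda$ with the same $\mathsf K$-frames as $L$. The largest of these logics is the logic $L^{\mathsf K}$ of the $\mathsf K$-frames of $L$. We call $L$ *$\mathsf K$-complete* if $L=L^{\mathsf K}$.

Clearly $1\le\deg_{\mathsf K}(L)\le2^{\aleph_0}$.

**Lemma 2.4.** *Let $L\supseteq\Lambda$, and let $(\mathcal V_i)$ be a family of varieties of $\Lambda$-algebras such that:*

1. *every rooted $\mathsf K$-frame lying in some $\mathcal V_i$ validates $L$;*
2. *for $i\ne i'$, some s.i. algebra refuting $L$ belongs to exactly one of $\mathcal V_i,\mathcal V_{i'}$.*

*Then the logics $L\cap\mathrm{Log}(\mathcal V_i)$ are pairwise distinct and have the same $\mathsf K$-frames as $L$.*

*Proof.* By Jónsson's Lemma, an s.i. algebra validates $L\cap\mathrm{Log}(\mathcal V_i)$ if and only if it validates $L$ or belongs to $\mathcal V_i$. Apply this to the algebras of rooted frames and to the algebras in (2). ∎

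If (U)$\,\in\Sigma$, a *splitting frame* is any finite rooted $\Lambda$-frame. If (U)$\,\notin\Sigma$, we also require it to be *acyclic*, that is, to validate some $\Box^m0$. The next lemma is Jankov's argument [10].

**Lemma 2.5.** *For each splitting frame $F$ there is a formula $\chi_F$ such that a $\Lambda$-algebra $A$ refutes $\chi_F$ if and only if $F$ lies in $\mathrm{Var}(A)$.*

*Proof.* Take a variable $p_a$ for each $a\in F^+$, and let $\delta$ be the conjunction of the equivalences describing the operation tables of $F^+$. Put $\varepsilon=\delta\wedge\Box\delta$ if (U)$\,\in\Sigma$. Otherwise put $\varepsilon=\Box^m0\wedge\Box^{\le m}\delta$, where $F$ validates $\Box^m0$. For a root $w$, let $\chi_F$ be $\varepsilon\to\neg p_{\{w\}}$.

The frame $F$ refutes $\chi_F$. If $A$ refutes it, the value $e$ of $\varepsilon$ satisfies $e\le\Box e$. The values of the $p_a$ then define a homomorphism $F^+\to A/{\uparrow}e$. It does not send $\{w\}$ to $0$, so it is injective. ∎

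Let $L_0$ be the extension of $\Lambda$ by all $\chi_F$ such that the splitting frame $F$ refutes $L$. By Lemma 2.5, $L_0\subseteq L$, and *every splitting frame validating $L_0$ validates $L$*. We call $L$ a *join-splitting* if $L=L_0$.

**Lemma 2.6.** *A $\mathsf K$-complete join-splitting has degree $1$.*

*Proof.* If $L'$ has the same $\mathsf K$-frames as $L$, then $L=L_0=L'_0\subseteq L'\subseteq L^{\mathsf K}=L$. ∎

## 3 Logics without uniformity

In this section (U)$\,\notin\Sigma$.

### 3.1 Finite countermodels

**Lemma 3.1.** *Let $A$ be a finitely generated $\Lambda$-algebra refuting a formula $\varphi$ of conditional depth $d$. There is a finite $\Lambda$-frame $G=Z\sqcup Y_0\sqcup\dots\sqcup Y_d$ such that:*

1. *$Z$ is an acyclic generated subframe, possibly empty, and $Z^+$ is a quotient of $A$;*
2. *for $i<d$ each world of $Y_i$ sees a world of $Y_{i+1}$, and each world of $Y_d$ sees exactly itself;*
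3. *a valuation in $G$ refutes $\varphi$, and still does so if new worlds are added and the orderings of the worlds in $Y_d$ are changed.*

*Proof.* Put $h_n=\Box^n0$, so that $h_n\le\Box h_n=h_{n+1}$. Let $Z_n$ be the set of ultrafilters containing $h_n$; thus $Z_0=\emptyset$. If $Z_n$ is finite, $h_n$ is a finite join of atoms. An element of $Z_{n+1}$ is then determined by the generators it contains and by its view of these atoms, so $Z_{n+1}$ is finite. Hence each $Z_n$ is a finite acyclic frame with algebra $A/{\uparrow}h_n$.

Let $\Theta$ be the partition generated by the values of the subformulas of $\varphi$ under a refuting assignment. Call a block *deep* if it is below no $h_n$. Fix $n$ such that all other blocks are below $h_n$, and put $Z=Z_n$. For each block $t$ choose an ultrafilter $x_t\ni t$, omitting all the $h_i$ if $t$ is deep. If $t$ is not deep, then $x_t\in Z$. If $t$ is deep, the view of $x_t$ has a deep block in its field, since otherwise $\Box h_n\in x_t$.

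Let $Y_i$ consist of a copy $t_i$ of each deep block $t$. For $i<d$, obtain the ordering of $t_i$ from the view of $x_t$ as follows:

- replace each non-deep block $s$ by $x_s$;
- replace each deep block $s\ne t$ by $s_{i+1}$;
- if $t$ is in the field, replace it by $t_i$ and add $t_{i+1}$ as a strictly last element.

Let $t_d$ see only itself. Then (1) and (2) hold, and $G$ is a $\Lambda$-frame by Lemma 2.2.

Assign to $t_i$ the block $t$, and to a world of $Z$ the block it contains. Make a variable true at a world when the block is below its value. The ordering of $t_i$ induces the view of $x_t$ for $i<d$. By induction, a subformula is therefore true at a world exactly when the block is below its value, provided that the world is in $Z$, or is in $Y_i$ and the subformula has depth at most $d-i$. This induction does not use the orderings in $Y_d$, which proves (3). ∎

**Corollary 3.2.** *Every join-splitting is complete for finite frames.*

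*Proof.* Let $\varphi\notin L=L_0$, and apply the lemma to a finitely generated $L$-algebra refuting $\varphi$. An axiom $\chi_F$ can fail only at a world satisfying some $\Box^m0$. By (2), all such worlds are in $Z$, which validates $L$. So $G$ validates $L$. ∎

### 3.2 Attaching a descending sequence

Let $L\supseteq\Lambda$ be consistent, with $\varphi\in L\setminus L_0$. Apply Lemma 3.1 to a finitely generated $L_0$-algebra refuting $\varphi$. The rooted generated subframes of $Z$ are splitting frames validating $L_0$, so $Z$ validates $L$. If $Z$ is empty, replace it by a one-world frame of $L$. Fix $z\in Z$ and put $\ell=d+2$.

For $I\subseteq\{n:n>\ell\}$, the frame $F_I$ extends $G$ by new worlds $c,g_0,g_1,\dots$. The following orderings are new or changed.

| World | Ordering |
|---|---|
| $y\in Y_d$ | $y<g_0$ |
| $g_0$ | $g_0<c<$ all worlds of $G$, in some linear order |
| $g_n$, $1\le n\le\ell$ | $g_n<g_{n-1}$ |
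| $g_n$, $n\in I$ | $g_n<g_{n-1}<g_0$ |
| $g_n$, $n>\ell$, $n\notin I$ | $g_n<g_0<g_{n-1}$ |
| $c$ | $c<\cdots<g_2<g_1<g_0<z$ |

Let $E_I$ consist of the finite and cofinite subsets of $F_I$. All but finitely many $g_n$ have the same view of a given finite partition into such sets, so $E_I$ is a subalgebra of $F_I^+$. The view of $c$ is linear on every such partition. Hence $E_I$ is a $\Lambda$-algebra, and for all $a,b\in E_I$,
$$\{c\}\le(a\mathbin{\Box\!\!\to}b)\vee(a\mathbin{\Box\!\!\to}\neg b).\tag{1}$$
If (S)$\,\notin\Sigma$, then $F_I^+$ is a $\Lambda$-algebra as well. Both algebras refute $\varphi$.

Put $Y=\neg Z$ and $m=\ell+2$. Each world of $Y$ reaches $g_0$ in at most $\ell$ steps, and $g_0$ reaches every world in at most two. Thus
$$\Diamond Y\le Y,\qquad Y\le\Diamond^{\le m}a\quad\text{for all }a\ne0.\tag{2}$$
In particular $E_I$ is s.i. The only world at distance greater than $\ell$ from $Z$ is $g_\ell$, and for $n\ge\ell$ the worlds seeing $g_n$ are $g_n,g_{n+1},c$. So, for $n\ge\ell$,
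$$\{g_\ell\}=\neg\Diamond^{\le\ell}Z,\qquad\{c\}=\Diamond\{g_\ell\}\wedge\Diamond Z,\qquad\{g_{n+1}\}=\Diamond\{g_n\}\wedge\neg\{g_n\}\wedge\neg\Diamond Z,\tag{3}$$
$$\{c\}\le(\{g_{n+1}\}\prec\{g_n\}),\qquad n+1\in I\iff\{g_{n+1}\}\le(\{g_n\}\prec\Diamond Z).\tag{4}$$

**Lemma 3.3.** *Let $E$ be $E_I$ or $F_I^+$. An s.i. member of $\mathrm{Var}(E)$ refuting $L$ is isomorphic to a subalgebra of an ultrapower of $E$ that contains $Y$, and hence all the elements in (3).*

*Proof.* Write the algebra as $C/H$, where $C$ is a subalgebra of an ultrapower $D$ of $E$. The quotient $D/{\uparrow}Z$ is $Z^+$, which validates $L$. Therefore $H$ does not include $C\cap{\uparrow}Z$. Choose $b\in C\setminus H$ with $Z\le b$. By (2), $Y=\Diamond^{\le m}\neg b\in C$. If $H$ contained some $a\ne1$, then $\Box^{\le m}a\le Z\le b$ would give $b\in H$. So $H=\{1\}$. ∎

**Proposition 3.4.**

1. *Every rooted limit frame lying in $\mathrm{Var}(F_I^+)$ validates $L$.*
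2. *Every rooted sphere frame lying in $\mathrm{Var}(E_I)$ validates $L$.*
3. *If $E_I\in\mathrm{Var}(F_J^+)$, then $I=J$.*

*Proof.* Suppose that a rooted frame lying in either variety refutes $L$. By Lemma 3.3, $\{c\}$ and the $\{g_n\}$ correspond to nonempty sets of its worlds. Take $w$ in the first of these sets. By (4), there is a sequence $v_0>_wv_1>_w\cdots$. This proves item 1. The sets $a=\{v_n:n\in\omega\}$ and $b=\{v_{2n}:n\in\omega\}$ violate inequality (1) at $w$, which proves item 2.

For item 3, Lemma 3.3 embeds $E_I$ in an ultrapower of $F_J^+$ with $Y$ in the image. Both in $E_I$ and in the image, $Y$ is the least nonzero element of the form $\Diamond^{\le m}a$. So the embedding preserves $Y$ and the elements in (3), and (4) gives $I=J$. ∎

**Theorem 3.5.** *Suppose (U)$\,\notin\Sigma$. A logic $L\supseteq\Lambda$ has degree $1$ if it is inconsistent or a join-splitting, and degree $2^{\aleph_0}$ otherwise.*

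*Proof.* The inconsistent logic is the only one without $\mathsf K$-frames. Join-splittings are covered by Corollary 3.2 and Lemma 2.6. In the remaining case, Proposition 3.4 shows that Lemma 2.4 applies to the varieties $\mathrm{Var}(E_I)$. ∎

If (N)$\,\in\Sigma$, there are no splitting frames, and we obtain the following.

**Corollary 3.6.** *If (N)$\,\in\Sigma$ and (U)$\,\notin\Sigma$, every consistent proper extension of $\Lambda$ has degree $2^{\aleph_0}$. This applies to $\mathbf{VC}$ and $\mathbf{VCS}$.*

## 4 Uniform logics

In this section (U)$\,\in\Sigma$ and (A)$\,\notin\Sigma$. We fix an s.i. $\Lambda$-algebra $A$ with more than two elements, and an assignment in $A$ refuting a formula $\varphi$. Let $X$ be the Stone space of $A$. We shall construct infinitely many independent algebras that refute $\varphi$ and have no frames beyond those lying in $\mathrm{Var}(A)$.

By (U), the filters ${\uparrow}\Diamond a$ and ${\uparrow}\neg\Diamond a$ are open. Their intersection is $\{1\}$, so $\Diamond a\in\{0,1\}$. If $\Diamond a=0$, then ${\uparrow}\neg a$ is open, so no two disjoint nonzero elements have this property. Hence there is an element $r$, either $0$ or an atom, such that
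$$\Diamond a=0\ \text{ if }a\le r,\qquad\Diamond a=1\ \text{ otherwise}.\tag{5}$$
Axiom (T) holds exactly when $r=0$. In any subalgebra of an algebra satisfying (5), every proper open filter is contained in $\{\neg r,1\}$.

### 4.1 Generic extensions

Let $\Theta$ be the partition generated by $r$ and the values of the subformulas of $\varphi$. Its blocks are called *types*. The *options* of a type $t$ are the views on $\Theta$ of the ultrafilters containing $t$. All options have field $\Theta\setminus\{r\}$.

Write $t\rightsquigarrow s$ if $s$ is least in some option of $t$. Every type has a successor, so this graph contains a closed path. Call a type *free* if it lies on, or is reachable from, a closed path. Successors of free types are free, every free type has a free predecessor, and every path of $|\Theta|$ steps ends in a free type. The type $r$, if present, is not free. If (W)$\,\in\Sigma$, then $t\rightsquigarrow t$ for all $t$, and all types are free.

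Fix a closed path $t_0\rightsquigarrow\dots\rightsquigarrow t_{k-1}\rightsquigarrow t_0$ with $k\le|\Theta|$, taking $k=1$ if (W)$\,\in\Sigma$. The letters $p,q$ range over the primes greater than $\max(3,|\Theta|)$.

For each $p$ we define finite sets $\Omega_n$ of *cells of level $n$*, together with surjective *parent* maps $\Omega_{n+1}\to\Omega_n$. We start from
$$\Omega_{-1}=\Theta,\qquad\Omega_0=\{t^\circ:t\in\Theta\}\cup\{m_i:i\in\mathbb Z/kp\}.$$
The parent of the *plain* cell $t^\circ$ is $t$, and the parent of the *mark* $m_i$ is $t_{i\bmod k}$. The type of a cell is its ancestor in $\Theta$. A cell is *free* if its type is free, and *visible* if its type is not $r$. Cells of level $n+1\ge1$ will be pairs $(u,\lambda)$, where $u\in\Omega_n$ is the parent and $\lambda$ is an ordering of $\Omega_n$.

Each cell of level $n\ge0$ has *patterns*, which are orderings of $\Omega_{n-1}$:

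- the patterns of $t^\circ$ are the options of $t$;
- the patterns of $m_i$ are the options of its type in which the type of $m_{i+1}$ is least;
- the only pattern of $(u,\lambda)$ is $\lambda$.

An ordering $\lambda$ of $\Omega_n$ *suits* $u\in\Omega_n$ if its field is the set of visible cells, it is linear when (S)$\,\in\Sigma$, it induces a pattern of $u$, and $m_{i+1}$ is least in it when $u=m_i$.

As each level $n\ge0$ is constructed, we give it an auxiliary linear order, chosen so that the parent maps between these levels are monotone. The *completion* of an ordering of some visible cells lists the remaining visible cells strictly after them, in the auxiliary order. Since parent maps are monotone and surjective, completion commutes with passing from level $n+1$ to level $n\ge0$.

We now define the higher levels, together with maps $j_n:X\to\Omega_n$ with clopen fibres. Put $j_0(x)=t^\circ$, where $t\in x$. Given $j_n$, transfer to $\Omega_n$ the view of $x$ on the nonempty fibres of $j_n$, and let $\lambda_{n,x}$ be its completion. Put
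$$j_{n+1}(x)=(j_n(x),\lambda_{n,x}),\qquad\Omega_{n+1}=\{(u,\lambda):u\in\Omega_n\text{ is free and }\lambda\text{ suits }u\}\cup j_{n+1}[X].$$
The fibres of $j_{n+1}$ are clopen, and $\lambda_{n,x}$ suits $j_n(x)$ by the commutation property.

The new parent map is surjective. A cell that is not free has the form $j_n(x)$, and so has a child. For a free cell $u$, choose a pattern and one child of each cell in its field, taking $m_{i+1}$ for its type if $u=m_i$. Arrange these children according to the pattern and complete. The result suits $u$.

Let $\Omega$ be the inverse limit of the $\Omega_n$. Its *points* are the sequences $\xi=(\xi_n)$ with $\xi_{n+1}=(\xi_n,\lambda_n(\xi))$ for $n\ge0$. We identify each cell with the nonempty clopen set of points passing through it, and call a point free or visible if its cells are. The maps $j_n$ give a continuous map $j:X\to\Omega$.

To account for centering, define $\lambda_n^*(\xi)$ from $\lambda_n(\xi)$ as follows:

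- if (W)$\,\notin\Sigma$, change nothing;
- if (W)$\,\in\Sigma$ and (C)$\,\notin\Sigma$, move $\xi_n$ into the set of least cells;
- if (C)$\,\in\Sigma$, move $\xi_n$ strictly before all other cells.

In each case $\lambda_{n+1}^*(\xi)$ induces $\lambda_n^*(\xi)$.

**Definition 4.1.** The *generic extension* $A_p$ is the algebra of clopen subsets of $\Omega$, where $\xi\in(a\prec b)$ if and only if $a\prec b$ in $\lambda_n^*(\xi)$. Here $n\ge0$ is any level at which $a$ and $b$ are unions of cells. A clopen set is *fresh* if it is disjoint from $j[X]$.

The set $a\prec b$ is clopen, being a union of cells of level $n+1$. Plain cells and non-free cells meet $j[X]$. In particular, fresh sets consist of free points.

**Lemma 4.2.**

1. *$A_p$ is an s.i. $\Lambda$-algebra refuting $\varphi$. It satisfies (5), where $r$ now denotes the set of non-visible points.*
2. *If $a\setminus r$ is not fresh and $b$ is fresh, then $j[X]\subseteq(a\prec b)$.*
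3. *If $a\setminus r$ is empty or not fresh, then $j^{-1}(a\prec b)=j^{-1}(a)\prec j^{-1}(b)$ for all $b$.*

*Proof.* By Lemma 2.2, $A_p$ is a V-algebra satisfying those of (N), (T), (W), (C), (S) that are in $\Sigma$. There is exactly one non-visible point if $r\ne0$ in $A$, and none otherwise. This gives (5), hence (U) and subdirect irreducibility.

The view of any point on the types is an option of its own type. The passage to $\lambda^*$ does not affect this, because options already satisfy the relevant centering condition. Assign to each variable the union of the types below its value in $A$. By induction, the same description holds for every subformula of $\varphi$, so $\varphi$ is refuted.

Finally, $\lambda_n^*(j(x))=\lambda_{n,x}$. This ordering begins with the visible cells meeting $j[X]$, arranged as in the view of $x$, and lists the other visible cells strictly afterwards. Items 2 and 3 follow. ∎

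The next lemma expresses the genericity of the construction.

**Lemma 4.3.** *Let $u$ be a free cell of level $n\ge0$, with a pattern $\mu$. Choose a point, called a* witness, *in each visible cell of level $n-1$. If $u=m_i$, require the witness for the type of $m_{i+1}$ to lie in $m_{i+1}$. Let $\nu$ arrange the witnesses according to $\mu$, optionally followed by one further visible point. Then there is $\xi\in u$ such that, for all $l\ge n$, $\lambda_l(\xi)$ is the completion of the ordering that $\nu$ induces on $\Omega_l$.*

*Proof.* The completion at level $n$ suits $u$, and each later completion induces the preceding one. So they determine successive descendants of $u$. ∎

### 4.2 Cycles and fresh sets

**Definition 4.4.** A *cycle* of length $l\ge2$ is a family $(K_i)_{i\in\mathbb Z/l}$ of pairwise disjoint nonempty clopen sets of free points with the following property. For each $i$ there is a nonempty clopen set $Q_i$ of free points, disjoint from $K_{i+1}$, such that $K_i\le(K_{i+1}\preccurlyeq Q_i)$.

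**Lemma 4.5.** *For every cycle of length $l$ in $A_p$, one of the following holds:*

- *(a) every $K_i$ includes a plain cell;*
- *(b) $l$ divides $kp$, and every mark is included in some $K_i$.*

*Proof.* Let $u\subseteq K_i$ be a cell of level $n\ge0$. We claim that the witnesses of Lemma 4.3 cannot all be chosen outside $K_{i+1}$. If they could, append a point of $Q_i$, unless one is already a witness, and obtain $\xi\in u$. At large levels, a cell of $Q_i$ strictly precedes all cells of $K_{i+1}$ in the ordering of $\xi$. Since $\xi\notin K_{i+1}$, this survives the passage to $\lambda^*$. So $\xi\in(Q_i\prec K_{i+1})$, a contradiction.

Consequently, if $K_i$ includes a cell of level $n>0$, then $K_{i+1}$ includes a cell of level $n-1$. Hence some $K_i$ includes a cell of level $0$.

If some $K_i$ includes a plain cell, the claim shows that $K_{i+1}$ includes an entire type, and so a plain cell. This gives (a). If no $K_i$ includes a plain cell, the claim shows that $m_s\subseteq K_i$ implies $m_{s+1}\subseteq K_{i+1}$. Going once around the marks gives (b). ∎

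Let $D$ be an ultraproduct of algebras $A_p$, and let $\Phi\in D$ be given by their sets of free points. Cycles are defined in $D$ in the same way, using nonzero elements below $\Phi$.

**Lemma 4.6.** *Let $C$ be a subalgebra of $D$. Among any four atoms of $C$ below $\Phi$, two form a cycle. Moreover, $C$ has only finitely many atoms below $\Phi$.*

*Proof.* Each of the four atoms determines an ultrafilter of $C$, and so has a view of the other three. At most one of the three comes strictly after both others; discard the pair consisting of that atom and the viewer. At most four of the six pairs are discarded, and any remaining pair is a cycle.

If there were infinitely many such atoms, there would be $|\Theta|+2$ cycles with pairwise disjoint unions. By Łoś's theorem, this would also hold in some $A_p$. But by Lemma 4.5, each union includes one of the $|\Theta|$ plain cells or includes all the marks. ∎

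For $a\in A_p$, let $\nabla a$ be the set of points $\xi$ such that, for large $n$, some least cell of $\lambda_n(\xi)$ is included in $a$. The operation $\nabla$ is monotone. If (W)$\,\notin\Sigma$, it is the term operation $a\preccurlyeq1$.

**Lemma 4.7.** *Let $e\in A_p$ be nonempty and fresh.*

1. *If (W)$\,\in\Sigma$, then $\nabla e\not\subseteq e$.*
2. *If (W)$\,\notin\Sigma$, then $\nabla e$ is nonempty, fresh, and different from $e$.*

*Proof.* (1) Suppose $\nabla e\subseteq e$. Choose $x\in X$ whose type $u_{-1}$ meets $e$, and put $u_n=j_n(x)$. By (W), $u_{n-1}$ is least in the patterns of $u_n$. If $u_{n-1}$ meets $e$, choose its witness in $e$. Lemma 4.3 then gives a point of $u_n\cap\nabla e$. By induction every $u_n$ meets $e$. As $e$ is closed, $j(x)\in e$, contrary to freshness.

(2) The set $\nabla e$ is fresh by Lemma 4.2(2). Since $e$ is not a union of types, the least level $n$ at which it is a union of cells is nonnegative. Some cell of level $n-1$ contains points $\eta\in e$ and $\eta'\notin e$. Their type $t$ is free, so it is least in an option of some free type $s$.

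Apply Lemma 4.3 twice to $s^\circ$ and this option, with $\eta$ and with $\eta'$ as the witness for $t$. For the other types use the same witnesses from $j[X]$ both times. We obtain $\xi\in\nabla e$ and $\xi'\notin\nabla e$. Their orderings agree at all levels below $n$, so $\xi_n=\xi'_n$. Thus $\nabla e$ is nonempty and, unlike $e$, is not a union of cells of level $n$. ∎

### 4.3 Atomic algebras and degrees

**Proposition 4.8.** *Every atomic s.i. algebra in the variety generated by all the $A_p$ belongs to $\mathrm{Var}(A)$. If (W)$\,\in\Sigma$, it is also finite.*

*Proof.* Write the algebra as $C/H$, where $C$ is a subalgebra of an ultraproduct $D$ of algebras $A_p$. Since $D$ satisfies (5), we have $H\subseteq\{\neg r,1\}$. The quotient thus removes at most one atom, and $C$ is atomic too.

The Boolean algebra generated by $C$ and $r$ is atomic. It is closed under $\prec$, because $a\prec b$ depends only on $a\setminus r$ and $b\setminus r$. So we may assume $r\in C$, and it suffices to prove the assertions for $C$.

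*Case 1: (W)$\,\notin\Sigma$.* The maps $j^{-1}$ induce a Boolean homomorphism from $D$ to an ultrapower of $A$. Call the elements that it sends to $0$ fresh. They lie below $\Phi$. By atomicity and Lemma 4.6, $C$ has only finitely many fresh elements; let $e$ be the largest.

If $e\ne0$, then Lemma 4.7(2), Łoś's theorem and monotonicity give an infinite chain $e>\nabla e>\nabla^2e>\cdots$ of fresh elements of $C$. Hence $e=0$. The homomorphism is therefore injective on $C$, and it preserves $\prec$ on $C$ by Lemma 4.2(3).

*Case 2: (W)$\,\in\Sigma$.* Now $r=0$ and $\Phi=1$. By Lemma 4.6, $C$ is finite, so we may regard it as a subalgebra of a single $A_p$. Let $e$ be its largest fresh element. If $e$ is empty, $j^{-1}$ embeds $C$ in $A$. Suppose then that $e$ is nonempty, so that $C$ has at least two atoms.

We first make a reduction when (C)$\,\in\Sigma$. If $C$ has exactly two atoms, each views itself first and the other second. The same holds for any partition of $A$ into two blocks, so $C$ embeds in $A$ and we are done. If $C$ has at least three atoms, some of them form a cycle of length $2$ or $3$. For four or more atoms this is Lemma 4.6. For exactly three, send each atom to one of the other two that it views as at least as close as the third, and iterate. Since $kp=p$ is a prime greater than $3$, alternative (a) of Lemma 4.5 holds. So when (C)$\,\in\Sigma$ we may assume that at least two atoms are not fresh.

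Let $\xi\in\nabla e$ lie in the atom $a$, and suppose that $a$ is not fresh. All points of $a$ have the same view of the atoms of $C$, and one of these points is in $j[X]$. By Lemma 4.2(2), this view puts every non-fresh atom strictly before every fresh atom. However, $\xi\in\nabla e$ implies that some fresh atom is at least as close as every atom if (C)$\,\notin\Sigma$, and as every atom other than $a$ if (C)$\,\in\Sigma$. Both cases are contradictory. Hence $\nabla e\subseteq e$, which contradicts Lemma 4.7(1). ∎

**Proposition 4.9.** *$A_q\notin\mathrm{Var}\{A_p:p\ne q\}$.*

*Proof.* In $A_q$, for $i\in\mathbb Z/q$, let $K_i$ be the union of the marks $m_s$ with $s\equiv i\pmod q$. These sets are nonempty and disjoint, and $K_i\le\nabla K_{i+1}$. Since $q>2$, it follows that $K_i\le(K_{i+1}\preccurlyeq K_{i+2})$.

Suppose $A_q\cong C/H$, where $C$ is a subalgebra of an ultraproduct of algebras $A_p$ with $p\ne q$. If $H\ne\{1\}$, then $r\ne0$ and $H=\{\neg r,1\}$. In that case $C/H$ satisfies (T) and $A_q$ does not. So $A_q$ embeds in the ultraproduct. By Łoś's theorem, some $A_p$ with $p\ne q$ has disjoint nonempty sets $K_i$ such that $K_i\le(K_{i+1}\preccurlyeq K_{i+2})$, and also $K_i\le\nabla K_{i+1}$ if (W)$\,\notin\Sigma$.

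If (W)$\,\in\Sigma$, these sets form a cycle. If (W)$\,\notin\Sigma$, each point of $K_i$ of type $t$ has a least cell inside $K_{i+1}$, whose type is a successor of $t$. Following $|\Theta|$ such steps shows that every $K_i$ contains free points. The free parts $K_i'$ still satisfy $K_i'\le\nabla K'_{i+1}$, and so form a cycle.

In both cases $A_p$ has a cycle of length $q$. Alternative (a) of Lemma 4.5 fails because $q>|\Theta|$. Alternative (b) fails because the prime $q$ divides neither $k$ nor $p$. ∎

**Theorem 4.10.** *Suppose (U)$\,\in\Sigma$ and (A)$\,\notin\Sigma$. Every $L\supseteq\Lambda$ has degree $1$ or $2^{\aleph_0}$. If (W)$\,\in\Sigma$, or if $\mathsf K$ is the class of finite frames, the degree is $1$ exactly when $L$ is a $\mathsf K$-complete join-splitting.*

*Proof.* Suppose that the degree exceeds $1$. Then some $L'\subsetneq L^{\mathsf K}$ above $\Lambda$ has the same $\mathsf K$-frames as $L$. Choose an s.i. $L'$-algebra $A$ refuting some $\varphi\in L^{\mathsf K}$. It is infinite, since the finite frames of $L'$ validate $L^{\mathsf K}$.

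For each nonempty set $P$ of admissible primes, put $\mathcal V_P=\mathrm{Var}\{A_p:p\in P\}$. The algebra of a rooted frame is atomic and s.i. By Proposition 4.8, a rooted $\mathsf K$-frame lying in $\mathcal V_P$ therefore validates $L'$, and hence $L^{\mathsf K}$. By Lemma 4.2(1) and Proposition 4.9, the second hypothesis of Lemma 2.4 holds too. So $\deg_{\mathsf K}(L)=\deg_{\mathsf K}(L^{\mathsf K})=2^{\aleph_0}$.

For the last statement, one direction is Lemma 2.6, and a logic of degree $1$ is clearly $\mathsf K$-complete. Suppose $L\ne L_0$, and choose an s.i. $L_0$-algebra $A$ refuting some $\varphi\in L$. All finite frames of $L_0$ validate $L$, so $A$ is infinite. Under either additional hypothesis, the rooted $\mathsf K$-frames lying in $\mathcal V_P$ are finite frames of $L_0$, by Proposition 4.8. They validate $L$, and Lemma 2.4 again gives degree $2^{\aleph_0}$. ∎

**Example 4.11.** Let $\Lambda=\mathbf{VCSU}$, and let $A$ be the algebra of the two-world frame in which each world sees first itself and then the other. All rooted frames of $\mathrm{Log}(A_p)$ lie in $\mathrm{Var}(A)$. But $A_p$ is s.i. and has more than four elements, so $A_p\notin\mathrm{Var}(A)$ by Jónsson's Lemma. Thus $\mathrm{Log}(A_p)$ is an extension of $\mathbf{VCSU}$ that is incomplete for sphere frames.

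## 5 The dichotomy and the limit assumption

We can now state the main result for the whole hierarchy.

**Theorem 5.1 (Dichotomy).** *Let $\Lambda=\mathbf V\Sigma$ be any of Lewis's systems, and let $\mathsf K$ be the class of all sphere frames, of all limit frames, or of all finite frames. Every extension of $\Lambda$ shares its $\mathsf K$-frames with exactly $1$ or exactly $2^{\aleph_0}$ extensions of $\Lambda$, itself included. The second value occurs if and only if (A)$\,\notin\Sigma$.*

*Proof.* If (A)$\,\notin\Sigma$, the dichotomy follows from Theorems 3.5 and 4.10. The logic of Example 4.11 extends $\Lambda$ and is not $\mathsf K$-complete, so the second value occurs.

If (A)$\,\in\Sigma$, both $a\prec b$ and its complement generate open filters. In an s.i. algebra, $a\prec b$ is thus always $0$ or $1$, and every Boolean subalgebra is a subalgebra. So every extension of $\Lambda$ is determined by its finite frames, and all degrees are $1$. ∎

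Next we compare the two versions of sphere semantics directly, counting only logics that are complete for sphere frames. This is a degree of *relative* incompleteness, in the sense of Holliday and Litak [9].

**Theorem 5.2.** *Let $\Lambda$ be $\mathbf V$, $\mathbf{VN}$, $\mathbf{VT}$, $\mathbf{VW}$ or $\mathbf{VC}$, and let $L\supseteq\Lambda$ be consistent and not a join-splitting. There are $2^{\aleph_0}$ sphere-complete extensions of $\Lambda$ with exactly the same limit frames as $L$. For $\Lambda\ne\mathbf V$, this applies to every consistent proper extension.*

*Proof.* Let $M$ be the logic of the limit frames of $L$. It is consistent and sphere-complete. It is not a join-splitting, since $M_0=L_0\subsetneq L\subseteq M$. Construct the frames $F_I$ for $M$. They are $\Lambda$-frames because (S)$\,\notin\Sigma$. The logics $M\cap\mathrm{Log}(F_I^+)$ are sphere-complete. By Proposition 3.4 and Lemma 2.4, they are pairwise distinct and have the same limit frames as $M$. ∎

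**Corollary 5.3.** *Every non-theorem of $\mathbf{VC}$ is refuted in a $\mathbf{VC}$-frame $F$ such that the counterfactual coincides with material implication on every limit frame of $\mathrm{Log}(F^+)$.*

*Proof.* Let $L$ be the logic of the reflexive one-world frame, on which the two connectives coincide. If $\varphi\notin L$, take that frame. If $\varphi\in L\setminus\mathbf{VC}$, take any $F_I$ and use Proposition 3.4(1). ∎

The phenomenon is not confined to frames built for the purpose. Lewis's objection to the limit assumption concerned real-valued lengths [14, §1.4], and the corresponding frame already exhibits it.

**Proposition 5.4.** *For $n\ge1$, regard $\mathbb R^n$ as a sphere frame ordered by Euclidean distance. Its logic is not the logic of any class of limit frames.*

*Proof.* Take variables $s,y,z$ and put
$$\mathrm{far}(\psi)=(y\prec\psi)\wedge(\neg y\prec\psi),\qquad\theta=z\wedge\Diamond s\wedge\Box(\mathrm{far}(s)\vee\mathrm{far}(z)),$$
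$$\tau_0=s,\qquad\tau_{i+1}=(\tau_i\prec z).$$
The formula $\theta$ is satisfiable: interpret $s,z$ as distinct singletons and $y$ as $\mathbb Q^n$.

Suppose that $\theta$ holds at $w$ under some valuation, and identify formulas with their truth sets. If $\mathrm{far}(\psi)$ holds at $v$, two distinct points are closer to $v$ than every point of $\psi$, so $v$ is outside the closure of $\psi$. Hence $s$ and $z$ are nonempty and have disjoint closures.

Assume inductively that the same holds for $\tau_i$ and $z$. We have
$$\{v:d(v,\tau_i)<d(v,z)\}\subseteq\tau_{i+1}\subseteq\{v:d(v,\tau_i)\le d(v,z)\}.$$
The left-hand set is an open neighbourhood of $\overline{\tau_i}$, and the right-hand set is closed and misses $\overline z$. This continues the induction. Take a point of $\overline{\tau_i}$ nearest to $w$. It differs from $w$, and moving it slightly towards $w$ gives a point of $\tau_{i+1}$ closer to $w$ than all of $\tau_i$.

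So all the formulas $\theta\to(\tau_{i+1}\prec\tau_i)$ are valid in $\mathbb R^n$. A limit frame validating them must validate $\neg\theta$, and $\mathbb R^n$ does not. ∎

**Remark 5.5.** These results are compatible with the duality of [17]. Its topological spheres satisfy the limit assumption for clopen sets, and valuations are restricted to those sets. Like the descriptive frames arising from the Jónsson–Tarski representation [11], they provide a semantics for every logic. The incompleteness above appears when every set of worlds is a proposition.

## 6 Conclusions

Above each of Lewis's systems, the frames of a logic either determine it uniquely or are shared by continuum many logics. Above $\mathbf{VC}$ and $\mathbf{VCS}$, the only consistent logic determined by its frames is the base system itself. Moreover, frames violating the limit assumption are needed for the completeness of many finitary logics, including that of Euclidean distance.

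Two refinements are left open. For the six uniform, non-absolute systems without weak centering, we have characterized the logics of degree $1$ only with respect to finite frames. We also do not know whether Theorem 5.2 has a uniform analogue, since the construction of Section 4 does not produce sphere-complete logics.

## References

1. G. Bezhanishvili, N. Bezhanishvili, T. Moraschini. Degrees of the finite model property: the antidichotomy theorem. arXiv preprint, 2023.
2. W. J. Blok. *On the degree of incompleteness in modal logics and the covering relation in the lattice of modal logics.* Report 78-07, University of Amsterdam, 1978.
3. A. Chagrov, M. Zakharyaschev. *Modal Logic.* Oxford University Press, 1997.
4. Q. Chen. Degree of Kripke-incompleteness of tense logics. arXiv preprint, 2025.
5. S. Burris, H. P. Sankappanavar. *A Course in Universal Algebra.* Springer, 1981. (General background.)
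6. K. Fine. An incomplete logic containing S4. *Theoria* 40, 1974.
7. B. C. van Fraassen. Hidden variables in conditional logic. *Theoria* 40, 1974.
8. S. Ghilardi. An algebraic theory of normal forms. *Annals of Pure and Applied Logic* 71, 1995.
9. W. H. Holliday, T. Litak. Complete additivity and modal incompleteness. *Review of Symbolic Logic* 12, 2019.
10. V. A. Jankov. The relationship between deducibility in the intuitionistic propositional calculus and finite implicational structures. *Soviet Mathematics Doklady* 4, 1963.
11. B. Jónsson, A. Tarski. Boolean algebras with operators, Part I. *American Journal of Mathematics* 73, 1951.
12. B. Jónsson. Algebras whose congruence lattices are distributive. *Mathematica Scandinavica* 21, 1967.
13. A. W. Kocurek, J. Walsh, Y. Weiss. Incompleteness in quantified conditional logic. arXiv:2602.04073, 2026.
14. D. Lewis. *Counterfactuals.* Blackwell, 1973.
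15. T. Litak. Stability of the Blok theorem. *Algebra Universalis* 58, 2008.
16. D. Nute. An incompleteness theorem for conditional logic. *Notre Dame Journal of Formal Logic* 19, 1978.
17. G. Rosella, S. Ugolini. The algebras of Lewis's counterfactuals. arXiv preprint, 2024.
18. G. Rosella, Y. Weiss. Post completeness in conditional logic. arXiv:2607.21320, 2026.
19. R. Stalnaker. A theory of conditionals. In *Studies in Logical Theory*, Blackwell, 1968.
20. F. Veltman. *Logics for Conditionals.* PhD thesis, University of Amsterdam, 1985.
21. Y. Venema. Atomless varieties. *Journal of Symbolic Logic* 68, 2003.
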